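# Optimal Delay in Broadcast Erasure Channels with Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a broadcast erasure channel with feedback, a sender forwards a random stream of packets to $n$ receivers, each of which loses some transmissions. Network coding sustains every load $\rho<1$, with delay $O((1-\rho)^{-2})$. We answer a question going back to Sundararajan, Shah, and Médard (2008) by showing that the optimal order $(1-\rho)^{-1}$ is attainable for every $n$, even for in-order delivery. For independent erasures, the mean decoding delay of every receiver can be kept within an additive constant of its delay on a dedicated link.

## 1 Introduction

*Broadcast erasure systems* consist of one sender and $n$ receivers that all want the same stream of packets. The packets reach the sender at rate $\lambda$. In every slot, the sender makes one transmission, receiver $i$ gets it with probability $\mu_i$, and the sender is told who got it. By transmitting *linear combinations* of packets, the sender can sustain every rate below $\mu=\min_i\mu_i$. The price is *delay*, because a receiver may have to collect many equations before it can solve any of them. We write $\rho=\lambda/\mu$ for the *load*, and put $\rho_i=\lambda/\mu_i$.

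**Our Contribution.** The *decoding delay* of a packet is the time from its arrival until a given receiver can compute it. The *delivery delay* also includes the wait for all earlier packets. A receiver with a dedicated link, served by plain retransmissions, has mean delay
$$\mathit{ARQ}_i=\frac{1-\lambda}{\mu_i-\lambda}=\Theta\Big(\frac1{1-\rho_i}\Big),$$
and no broadcast scheme can do better. For three or more receivers, the best upper bound known to us is $O((1-\rho)^{-2})$ [13].

**[Q1].** *Is there a scheme with mean delay $O(1/(1-\rho))$ for three or more receivers?*

Sundararajan, Shah, and Médard [12] proposed a scheme for three receivers and conjectured, from simulations, that its decoding delay has this order. The conjecture was extended to delivery delay and arbitrary $n$ in [11], and it is restated in [13]. We know of no proof for any scheme. Two further questions arise.

**[Q2].** *How much must a receiver lose by sharing the channel? Can we insist that every transmission be decodable on reception?*

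**[Q3].** *How does the delay depend on $n$?*

Our answers are the following.

**[A1].** Yes. For every $n$ and every joint distribution of the erasures in a slot, there is a scheme using only XOR whose mean delivery delay at each receiver $i$ is $O(1/(1-\rho_i))$.

**[A2].** For independent erasures, there is an instantly decodable scheme whose mean decoding delay at each receiver $i$ is at most $\mathit{ARQ}_i+C$. Neither the scheme nor $C$ depends on $\lambda$. Hence, as $\rho\to1$, even the leading constant is optimal. For correlated erasures, instantly decodable schemes may fail to sustain the load.

**[A3].** The delivery delay can be made $O(n/(1-\rho_i)+n^2)$. For independent erasures, the hidden constant depends only on $\mu$. Polynomial dependence on $n$ is unavoidable: for XOR schemes, a bound $C_n/(1-\rho)$ valid at all loads requires $C_n=\Omega(n^{1/4})$.

Our schemes differ from those of [11,12], and we make no claim about those particular coding rules. The constant $C$ obtained in [A2] is very large, and we do not determine the exact dependence on $n$ in [A3].

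The approach comes from the work of Brázdil, Kučera, and Novotný [2] on energy Markov decision processes. There, flow constraints give ideal long-run frequencies, which are realized by a memoryless randomized strategy. This strategy may exhaust a critical resource, so it is combined with a *pumping* strategy that builds the resource up. The delicate case is the *balanced* one, where the ideal frequencies mix a component that gains the resource with a component that spends it. We use this plan, but no theorem of [2].

The first step is to find the resource. Call a combination *private* for receiver $i$ if all receivers except $i$ know it. Whenever a planned transmission would be useless to $i$, we can add a private combination of $i$ to it without disturbing anybody else. So a reserve of private combinations acts as energy: while it lasts, receiver $i$ wastes nothing. At load $1$ the reserves are balanced. What we need is a *pump*, which turns fresh packets into private combinations at a rate *strictly above* $\mu$. The pump then never experiences heavy traffic. The long queues sit in the reserves, where the receivers do not interfere with each other.

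***If the erasures are independent***, we classify packets by the set of receivers that miss them. We solve the resulting flow constraints for every $n$, using a random expansion of $1$ in powers of $1-\mu$. The solution gives positive frequency to an action that only spends the reserves. Removing this action yields a memoryless pump.

***If the erasures are arbitrary***, we send random combinations of a block of $O(n^2)$ packets and stop early. We show that whatever a receiver still lacks at that point can be supplied by private combinations.

**Related Work.** For two receivers, Durvy, Fragouli, and Thiran [3] gave a scheme in which every reception is useful and decodable at once. They also showed that this cannot always be achieved for three receivers; see also [5]. Li, Wang, and Lin [8] proved asymptotic throughput optimality of instantly decodable codes for at most three independent receivers, in a model with deadlines. Throughput $\mu$ is asserted for XOR retransmissions over long batches in [9]. For general $n$, such a statement needs a way of grouping the lost packets, which our Lemma 5 provides.

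Queues indexed by sets of receivers appear in [10] and, for independent messages, in [4,14]. Adding up symbols that each receiver can partly cancel is the basic operation of index coding [1]. Intersections of the spaces obtained from random linear coding were studied in [15]. We also use Kingman's second-moment argument for queues [6] and his paintbox construction [7].

## 2 Preliminaries

We write $[n]=\{1,\dots,n\}$, $x^+=\max(x,0)$, and $\|X\|_p=(\mathbb E|X|^p)^{1/p}$. Two standard tools are used throughout.

- *Wald's identities.* Let $S_k$ be a sum of $k$ i.i.d. variables with mean $a$ and variance $\sigma^2$, and let $\nu$ be an integrable stopping time. Then $S_\nu-a\nu$ has mean $0$ and variance $\sigma^2\,\mathbb E\nu$.
- *The Hoeffding–McDiarmid inequality.* Suppose that a function of $k$ independent variables changes by at most $1$ when one variable changes. Then it exceeds its mean by $x$ or more with probability at most $e^{-2x^2/k}$, and likewise for the lower tail.

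**Definition 1 (Channel).** A *channel* is a distribution of a random set $R\subseteq[n]$ such that $\mu_i=\mathbb P(i\in R)\in(0,1)$ for all $i$. It is *independent* if the events $i\in R$ are independent.

Two receivers that almost surely get the same transmissions can be treated as one. So we assume that there is no such pair and that $n\ge2$. Then there is $\gamma>0$ such that
$$\mathbb P(R\cap\{i,j\}\neq\emptyset)\ge\mu+\gamma\qquad\text{for all } i\ne j .$$
For independent channels we can take $\gamma=\mu(1-\mu)$.

**Definition 2 (Scheme).** Packets are vectors of a fixed length over a finite field $\mathbb F$. The system starts empty, and each slot $t=1,2,\dots$ has three steps.

1. The sender transmits a linear combination $x_t$ of the packets that have arrived.
2. The receivers in a set $R_t$ get $x_t$ and its coefficients. The sender learns $R_t$.
3. A number $A_t\in\{0,1\}$ of new packets arrives, where $\mathbb EA_t=\lambda\in(0,\mu)$.

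The $R_t$ are distributed as $R$, and all $R_t$ and $A_t$ are independent. A *scheme* chooses $x_t$ from the past, possibly at random. It is *binary* if $\mathbb F=\mathbb F_2$.

We identify a combination with its coefficient vector, and write $\mathbb F^H$ for the space of combinations of a set $H$ of packets. Let $K_i(t)$ be the span of what receiver $i$ got in the first $t$ slots. A packet is *decoded* by $i$ if it lies in $K_i$, and otherwise $i$ *misses* it. It is *delivered* if it and all earlier packets are decoded. A scheme is *instantly decodable* if every $x_t$ is a sum of packets of which each receiver misses at most one.

**Definition 3 (Delay).** Let $U_i(t)$ and $V_i(t)$ be the numbers of packets that have arrived by the end of slot $t$ and are not decoded, respectively not delivered, at receiver $i$. The *mean decoding delay* and the *mean delivery delay* are the accumulated waiting times per packet:
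$$\mathit{Dec}_i=\limsup_{T\to\infty}\frac1{\lambda T}\sum_{t\le T}\mathbb EU_i(t),\qquad \mathit{Del}_i=\limsup_{T\to\infty}\frac1{\lambda T}\sum_{t\le T}\mathbb EV_i(t).$$

The *backlog* $B_i(t)$ is the number of arrived packets minus $\dim K_i(t)$. We call $x_t$ *useful* for $i$ if $x_t\notin K_i(t-1)$, and write $I_i(t)$ for the indicator of this event. With $r_i(t)=\mathbf 1[i\in R_t]$, we have
$$B_i(t)=B_i(t-1)-r_i(t)I_i(t)+A_t. \tag{1}$$
The queue of a dedicated link is given by $Z_i(0)=0$ and $Z_i(t)=(Z_i(t-1)-r_i(t))^++A_t$.

**Lemma 1.** *Every scheme satisfies $B_i(t)\ge Z_i(t)$ and $\mathit{Del}_i\ge\mathit{Dec}_i\ge\mathit{ARQ}_i$. Further, $\lim_t\mathbb P(Z_i(t)=k)\le(1-\rho_i)/(1-\mu)$ for every $k$.*

*Proof.* We have $B_i(t)\ge(B_i(t-1)-r_i(t))^++A_t$, so $V_i\ge U_i\ge B_i\ge Z_i$. The birth–death chain $Z_i$ converges to the distribution $\pi_0=1-\rho_i$, $\pi_k=\rho_i\zeta(1-\zeta)^{k-1}$ for $k\ge1$, where $\zeta=(1-\rho_i)/(1-\lambda)$. This distribution has mean $\lambda\cdot\mathit{ARQ}_i$, and Fatou's lemma gives the bound on the delay. ∎

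## 3 The Results

We first state the result for independent erasures.

**Theorem 1.** *For every independent channel, there are a binary instantly decodable scheme and a constant $C$ such that the following holds for all $\lambda<\mu$ and all $i$:*

1. $\mathit{Dec}_i\le\mathit{ARQ}_i+C$.
2. $\mathit{Del}_i\le C/(1-\rho_i)$.

The next theorem covers all channels and the dependence on $n$.

**Theorem 2.**

1. *For some channel and some $\lambda<\mu$, every instantly decodable scheme has $\max_i\mathit{Dec}_i=\infty$.*
2. *For every channel and every $\lambda<\mu$, there is a binary scheme such that*
$$\mathit{Del}_i\le c\Big(\frac n{1-\rho_i}+n^2\Big)\quad\text{for all } i,$$
*where $c$ depends only on $\mu$ and $\gamma$.*
3. *Let the channel be independent with $\mu_i=\mu$ for all $i$, and let $\rho\ge1/2$. Every scheme over $\mathbb F$ satisfies*
$$\max_i\mathit{Del}_i\ge c'\min\Big\{\frac1{(1-\rho)^2},\ \sqrt{\frac n{\ln|\mathbb F|}}\Big\},$$
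*where $c'>0$ depends only on $\mu$.*

Both of our schemes rely on the same mechanism, which we describe first. Until the end of this section, $\mathbb F=\mathbb F_2$.

A packet is *open* when it arrives, and it is later *closed*. For a set $H$ of packets, put $K_i^H=K_i\cap\mathbb F^H$. We say that $H$ is *separable* if, for every $i$, the space $K_i$ is the direct sum of $K_i^H$ and a space of combinations of packets outside $H$, and
$$K_i^H+\bigcap_{j\ne i}K_j^H=\mathbb F^H. \tag{2}$$

A *pump* proposes in each slot $t$ a combination $c_t$ of open packets, possibly $0$. After step 2 of the slot, it may close separable sets of open packets.

The sender keeps a first-in-first-out list for each receiver, called its *reserve*. When $H$ is closed, we append to the reserve of $i$ vectors of $\bigcap_{j\neq i}K_j^H$ that form a basis of $\mathbb F^H$ modulo $K_i^H$. They exist by (2). The actual transmission is
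$$x_t=c_t+\sum_{i:\ c_t\in K_i(t-1)}p_i, \tag{3}$$
where $p_i$ is the first vector in the reserve of $i$, or $0$ if this reserve is empty. A vector $p_i$ used in (3) is removed from its reserve if $i\in R_t$.

Let $Y_i(t)$ be the length of the reserve of $i$, and $N(t)$ the number of open packets, at the end of slot $t$.

**Lemma 2.** *For every pump and every receiver $i$, the following holds.*

1. *What $i$ knows about the open packets evolves as if $c_t$ were transmitted.*
2. *If $Y_i(t-1)>0$, then $x_t$ is useful for $i$.*
3. *$Y_i(t)$ is the number of closed packets minus the dimension of what $i$ knows about them. In particular, $B_i(t)\le Y_i(t)+N(t)$.*
4. *Once the vectors appended for a closed set $H$ have left the reserve of $i$, receiver $i$ has decoded $H$.*

*Proof.* We maintain the following invariant. The space $K_i$ is the direct sum of its open part and its closed part. The reserve of $i$ is a basis of the combinations of closed packets modulo the closed part of $K_i$, and it lies in $K_j$ for all $j\ne i$.

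Closing a separable set preserves the invariant by construction. Now consider a transmission. If $c_t\notin K_i$, then $x_t\equiv c_t$ modulo $K_i$, so a reception adds $c_t$ to the open part. If $c_t\in K_i$, then $x_t\equiv p_i$ modulo $K_i$, so a reception moves $p_i$ from the reserve to the closed part. This proves the invariant and all four claims. ∎

**Definition 4 (Cyclic pump).** A pump is *cyclic with lag* $L\ge1$ if the slots $L+1,L+2,\dots$ are divided into consecutive *cycles*, each of length at least $L$, such that:

- If $t=L$ or a cycle ends with slot $t$, then the closed packets at time $t$ are exactly those that arrived in slots up to $t-L$, and no open packet has been used in a proposal.
- The cycles are i.i.d. Here a cycle includes the erasures and random choices in its slots, and the arrivals in its slots shifted back by $L$.

Fix a receiver $i$. For a cycle, let $\ell$ be its length and $G\le\ell$ the number of packets it closes. Let $D$ be the number of vectors it appends to the reserve of $i$, and $X$ the number of its slots with $i\in R_t$.

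**Lemma 3.** *Consider a cyclic pump with $\mathbb E\ell^2<\infty$. Let $\xi$ and $J$ be functions of a cycle such that:*

- *$\xi\ge G-X$, $\ \mathbb E\xi<0$, and $\mathbb E\xi^2<\infty$;*
- *at least $J$ slots of the cycle have $c_t=0$ and $i\in R_t$, where $\mathbb EJ>0$ and $0\le J\le J_0$ for a constant $J_0$.*

*Then*
$$\lambda\cdot\mathit{Del}_i\le\frac1L\,\mathbb E\Big[G\Big(2\ell+\frac{\mathbb E\ell}{\mathbb EJ}\,(y+D+J_0)\Big)\Big],\qquad\text{where } y=\frac{\mathbb E\xi^2+\mathbb ED^2}{2\,|\mathbb E\xi|}.$$

Intuitively, $y$ bounds the mean length of the reserve, and $\mathbb E\ell/\mathbb EJ$ bounds the time needed to remove one vector from it. The proof is in Appendix A.1.

### 3.1 Independent Channels

In this subsection we prove Theorem 1. Put $q_i=1-\mu_i$ and $q=1-\mu=\max_iq_i$. The letter $C$ denotes constants that depend only on the channel.

The *type* of a packet is the set of receivers that miss it. A sum of packets is instantly decodable exactly when their types are pairwise disjoint. Transmitting it changes each of these types $S$ to $S\setminus R_t$. For nonempty $S$, put
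$$f(S',S)=\sum_{k\ge0}\mathbb P\big(S'\setminus(R_1\cup\dots\cup R_k)=S\big).$$
This is the expected number of times that a packet of current type $S'$ will be transmitted while having type $S$. For a fresh packet we get
$$f_S:=f([n],S)=\sum_{k\ge0}\ \prod_{i\in S}q_i^k\prod_{i\notin S}(1-q_i^k)>0. \tag{4}$$

Thus, at load $1$, the flow constraints force type $S$ to be transmitted with frequency $\mu f_S$. We must realize these frequencies by families of disjoint sets. The $k$-th term of (4) describes a random set of density at most $q^k$. This suggests packing items of sizes $1,q,q^2,\dots$, each with frequency $1-q$, into a bin of size $1$. Their total expected size is exactly $1$, so no space may be lost.

**Lemma 4.** *For every $q\in(0,1)$, there are random non-negative integers $a_0,a_1,\dots$ such that $\mathbb Ea_k=1-q$ for all $k$, and always $\sum_ka_kq^k\le1$.*

*Proof.* We construct the $a_k$ together with variables $z_k\ge0$ of mean $1$, starting from $z_0=1$. Given $z_k$, toss an independent coin with success probability $(1-q)/\mathbb E\lfloor z_k\rfloor$. Put $a_k=\lfloor z_k\rfloor$ on success and $a_k=0$ otherwise, and let $z_{k+1}=(z_k-a_k)/q$. Then $\mathbb Ea_k=1-q$, $\ \mathbb Ez_{k+1}=1$, and
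$$\sum_{j\le k}a_jq^j+q^{k+1}z_{k+1}=1.$$

We must check that the coin exists, i.e., that $\mathbb E\lfloor z_k\rfloor\ge1-q$. This is clear for $k=0$. For $k\ge1$, we have $z_k=0$ on the event $a_0=1$, which has probability $1-q$. Hence the fractional part of $z_k$ has mean at most $q$, as required. ∎

The next lemma realizes the frequencies and shows that the system can be pumped.

**Lemma 5.** *There are $\eta\in(0,1)$ and a random family $\Pi$ of pairwise disjoint subsets of $[n]$, each of size at least $2$, such that*
$$\mathbb P(S\in\Pi)=\frac{\mu f_S}{1-\eta}\qquad\text{whenever }|S|\ge2 .$$

*Proof.* Draw $(a_k)$ as in Lemma 4, and create $a_k$ boxes of level $k$ for each $k$. Each receiver $i$ independently enters at most one box, choosing any given box of level $k$ with probability $q_i^k$. This is possible because $\sum_ka_kq_i^k\le1$. Let $\Pi_0$ consist of the contents of those boxes that hold at least two receivers. A nonempty set is the content of at most one box, so (4) gives $\mathbb P(S\in\Pi_0)=\mu f_S$ for $|S|\ge2$.

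The expected number of boxes is infinite, so with positive probability there are at least $n$ boxes. In that case, the receivers enter pairwise different boxes with positive probability. Hence $\eta:=\mathbb P(\Pi_0=\emptyset)>0$. Also $\eta<1$, since $f_{[n]}>0$. Let $\Pi$ be $\Pi_0$ conditioned on being nonempty. ∎

**The pump.** In each slot, draw a fresh copy of $\Pi$. For every $S\in\Pi$, take the oldest open packet of type $S$, if there is one. Let $c_t$ be the sum of these packets. Close a packet as soon as at most one receiver misses it. If exactly one receiver misses it, the packet itself joins the reserve of that receiver.

The transmission (3) is then a sum of packets with pairwise disjoint types. So the scheme is instantly decodable, every $K_i$ is spanned by packets, and $U_i=B_i$. In particular, each packet that we close does form a separable set.

We end a cycle in every slot in which no packet is open just before step 3. This makes the pump cyclic with lag $1$. With probability $1-\lambda$, a cycle starts without an open packet, and then $\ell=1$ and $G=0$.

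**Proposition 1.** *For all $\lambda<\mu$, we have $\mathbb E[\ell^3\mid\text{the cycle starts with an open packet}]\le C$. Consequently, $\mathbb E\ell^2\le C$ and $\mathbb E[G\ell^2]\le C\lambda$.*

The reason is that types only shrink, and every type of open packets is offered strictly more service than it needs, even at load $1$. The proof is in Appendix A.2.

*Proof of Theorem 1.* Fix $i$ and omit it from $B_i,Y_i,Z_i,I_i$.

For part 2, we use Lemma 3 with $\xi=G-X$. Wald's identity gives $\mathbb E\xi=-(\mu_i-\lambda)\mathbb E\ell$. Since $|\xi|\le\ell$ and $D\le\ell$, we get $y\le C/(1-\rho_i)$. Let $J=1$ if the cycle starts without an open packet and $i$ receives in its only slot, and let $J=0$ otherwise. Then $\mathbb EJ\ge(1-\mu)\mu$. Lemma 3 and Proposition 1 yield $\lambda\cdot\mathit{Del}_i\le C\lambda/(1-\rho_i)$.

For part 1, we square (1) and take expectations:
$$\mathbb EB(t)^2-\mathbb EB(t-1)^2=-2(\mu_i-\lambda)\,\mathbb EB(t-1)+2\mu_i\,\mathbb E[B(t-1);\,I(t)=0]+\lambda+(1-2\lambda)\mu_i\,\mathbb EI(t).$$
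We sum this over $t\le T$. By (1), $\sum_{t\le T}\mu_i\,\mathbb EI(t)=\lambda T-\mathbb EB(T)$. Moreover, $B(T)^2+(1-2\lambda)B(T)\ge0$, because $B(T)$ is a non-negative integer. Therefore
$$(\mu_i-\lambda)\sum_{t\le T}\mathbb EB(t-1)\le\lambda(1-\lambda)T+\mu_i\sum_{t\le T}\mathbb E[B(t-1);\,I(t)=0].$$
By Lemma 2, $I(t)=0$ implies $Y(t-1)=0$ and $B(t-1)\le N(t-1)$. Hence
$$\lambda\cdot\mathit{Dec}_i\le\lambda\cdot\mathit{ARQ}_i+\frac1{1-\rho_i}\,\limsup_{t\to\infty}\mathbb E[N(t);\,Y(t)=0]. \tag{5}$$

Let $s=t-k$ be the last slot up to $t$ in which a cycle ended, where slot $1$ counts as such a slot. The next cycle has $\ell>k$ and $G\ge N(t)$. A reserve loses at most one vector per slot, so $Y(t)=0$ implies $Y(s)\le k$. No packet is open just before step 3 of slot $s$, and so
$$Z(s-1)\le B(s-1)\le Y(s)+1\le k+1 .$$
A cycle starting after slot $s$ is independent of the history preceding $A_s$. Thus
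$$\mathbb E[N(t);\,Y(t)=0]\le\sum_{k=0}^{t-1}\mathbb P\big(Z(t-k-1)\le k+1\big)\cdot\mathbb E[G;\,\ell>k].$$
By Lemma 1 and dominated convergence, the limit superior of the right-hand side is at most
$$\frac{1-\rho_i}{1-\mu}\sum_{k\ge0}(k+2)\,\mathbb E[G;\,\ell>k]\le\frac{2(1-\rho_i)}{1-\mu}\,\mathbb E[G\ell^2]\le C\lambda(1-\rho_i).$$
Substituting this into (5) proves part 1. ∎

### 3.2 General Channels

We now turn to Theorem 2. For part 1, let the receivers be the seven points of the Fano plane, and let $R$ be the complement of a uniformly random line. Then $\mu=4/7$.

Consider an instantly decodable scheme. After the first transmission of a packet, its type is a line. So, before everybody decodes the packet, it is transmitted at least twice with a type containing a line. Any two lines meet, so a transmission includes at most one packet of such a type. Hence at most $T/2$ packets are decoded by everybody within $T$ slots. For $1/2<\lambda<4/7$, some receiver therefore has infinite mean delay.

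For part 2, we need a different pump. In the rest of this subsection, constants depend only on $\mu$ and $\gamma$.

We may assume that $\lambda\ge\mu/2$. Otherwise, the sender inserts all-zero dummy packets at random in slots without an arrival, so that the total rate becomes $\mu/2$. Each packet of the merged stream is then genuine with the same probability, independently of what the scheme does. So the delay bound for the merged stream carries over.

**The pump.** Let $h=\alpha n$ and $L=h^2$, where $\alpha$ is a large integer. Divide time into *stages* of $L$ slots. The packets arriving during a stage form a *block*, which may be empty. The block becomes available when the next stage begins.

The pump handles the available blocks one at a time, in order. For the current block $H$, it proposes independent uniformly random elements of $\mathbb F_2^H$. It closes $H$ as soon as $H$ is separable and at least $L-2h$ slots have been spent on it. When no available block is left, the pump *idles*, i.e., it proposes $0$.

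Only one block is in use at a time, so separability amounts to (2). Once (2) holds, it continues to hold. Let $g=|H|$, and consider $M$ proposals for $H$. Let $X_i$ be the number of them received by $i$, and $X_{ij}$ the number received by at least one of $i$ and $j$.

**Lemma 6.** *Given $g$ and the erasures, the probability that $H$ is not separable after $M$ proposals is at most $2^{n-\Delta}$, where*
$$\Delta=\min_{i\ne j}X_{ij}-g-\sum_i(g-X_i)^+ .$$

*Proof.* Let $P_i$ be the annihilator of $K_i^H$ in $\mathbb F_2^H$. Condition (2) says that $P_i\cap\sum_{j\neq i}P_j=\{0\}$. If it fails for some $i$, there are a set $Q\subseteq[n]$ with $|Q|\ge2$ and nonzero vectors $u_i\in P_i$, $i\in Q$, with sum zero. Choose $Q$ minimal. Since the field is $\mathbb F_2$, every proper subfamily of the $u_i$ is then linearly independent.

For a fixed $Q$, there are at most $2^{g(|Q|-1)}$ families with sum zero and independent proper subfamilies. Fix one of them. The proposal $c_t$ is orthogonal to all $u_i$ with $i\in Q\cap R_t$ with probability $2^{-|Q\cap R_t|+\mathbf 1[Q\subseteq R_t]}$. So the probability that $Q$ witnesses a failure is at most $2^{E}$, where
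$$E=g(|Q|-1)-\sum_{i\in Q}X_i+|\{t: Q\subseteq R_t\}| .$$
Pick distinct $j,k\in Q$. The last term is at most $X_j+X_k-X_{jk}$. Hence
$$E\le g-X_{jk}+\sum_{i\in Q\setminus\{j,k\}}(g-X_i)\le-\Delta .$$
A union bound over $Q$ finishes the proof. ∎

After $L-2h$ proposals, each receiver typically lacks $O(h)$ equations, while each pair of receivers has a surplus of order $h^2$. So $\Delta$ is large when $h$ is a large multiple of $n$. The next proposition, proved in Appendix A.3, makes this precise.

**Proposition 2.** *Let $\tau$ be the number of slots spent on a block, and $d$ the number of vectors appended for it to the reserve of a given receiver. If $\alpha$ is large enough in terms of $\mu$ and $\gamma$, then $\|\tau-(L-2h)\|_2\le h$ and $\|d\|_2\le5h$.*

*Proof of Theorem 2 (2).* We end a cycle at the end of every stage in which the pump closes all blocks available in that stage. This makes the pump cyclic with lag $L$. We estimate the quantities of Lemma 3.

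*The length.* Let $e_k=L-\tau_k$, where $\tau_k$ is the time spent on the $k$-th block, counted from the start of the cycle. The $e_k$ are i.i.d., with $e_k\le2h$, mean at least $h$, and variance at most $h^2$. The cycle consists of
$$\nu=\min\{m\ge1: e_1+\dots+e_m\ge0\}$$
stages. All partial sums up to $\nu$ are at most $2h$. For the bounded stopping time $\nu'=\min(\nu,m)$, Wald's identities therefore give
$$h\|\nu'\|_2\le2h+h\sqrt{\mathbb E\nu'} .$$
Since $\mathbb E\nu'\le\|\nu'\|_2$, this implies $\|\nu'\|_2\le4$. Letting $m\to\infty$, we get $\|\nu\|_2\le4$. Recall that $G\le\ell=\nu L$.

*The idle slots.* The cycle ends with $e_1+\dots+e_\nu\le2h$ idle slots, and their expected number is at least $h\,\mathbb E\nu$. Let $J$ count those in which $i$ receives. Then we can take $J_0=2h$, and $\mathbb E\ell/\mathbb EJ\le h/\mu$.

*The reserve.* The variable $D$ is a stopped sum of copies of $d$, so
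$$\|D\|_2\le\|\nu\|_2\,\mathbb Ed+\sqrt{\mathbb E\nu}\,\|d\|_2=O(h).$$
Applied stage by stage, Wald's identities show that $W=G-X+(\mu_i-\lambda)\nu L$ has mean $0$ and variance $O(L)$. Put $\theta=\min(\mu_i-\lambda,\,1/h)$ and $\xi=W-\theta\nu L$. Then $\xi\ge G-X$, $\ \mathbb E\xi\le-\theta L$, and $\mathbb E\xi^2=O(L)$. Hence $y=O(1/\theta)$.

Lemma 3 and the Cauchy–Schwarz inequality now give
$$\lambda\cdot\mathit{Del}_i\le\mathbb E\Big[\nu\Big(2\nu L+\frac h\mu\,(y+D+2h)\Big)\Big]=O\Big(h^2+\frac h{\mu_i-\lambda}\Big).$$
Since $\lambda\ge\mu/2$ and $h=\alpha n$, the claim follows. ∎

Part 3 is proved in Appendix A.4. The idea is that a short delay leaves the sender too few choices of code to adapt to many receivers. Their backlogs must then stay close to each other, and keeping them close wastes too many transmissions.

# Technical Appendix

## A Proofs

### A.1 A Proof of Lemma 3

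We index the variables of the $m$-th cycle by $m$. Let $Y_m$ be the length of the reserve of $i$ at the end of that cycle, and let $Y_0=0$. Note that $Y_{m-1}$ is determined by the first $m-1$ cycles, so it is independent of the $m$-th cycle.

At the end of a cycle, $K_i$ has no open part. So, by Lemma 2, $Y_m$ is the number of closed packets minus $\dim K_i$.

If the reserve is empty at the start of some slot of the $m$-th cycle, then $Y_m\le D_m$. Otherwise, all $X_m$ receptions are useful, and
$$0\le Y_m=Y_{m-1}+G_m-X_m\le Y_{m-1}+\xi_m .$$
In both cases, $Y_m^2\le(Y_{m-1}+\xi_m)^2+D_m^2$. Taking expectations and summing over $m\le M$, we obtain
$$\frac1M\sum_{m\le M}\mathbb EY_{m-1}\le y. \tag{6}$$

Consider the $G_m$ packets closed in the $m$-th cycle. At the end of the cycle, each of them has waited at most $L+\ell_m\le2\ell_m$ slots, and all earlier packets are closed as well. By Lemma 2, these packets are delivered once the $Y_m$ vectors now in the reserve have left it.

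Every slot with $c_t=0$ and $i\in R_t$ removes the first vector of a nonempty reserve. So the packets are delivered within the next
$$\sigma=\min\{k\ge0: J_{m+1}+\dots+J_{m+k}\ge Y_m\}$$
cycles. Condition on the first $m$ cycles. By Wald's identity, $\sigma$ has mean at most $(Y_m+J_0)/\mathbb EJ$. Hence these $\sigma$ cycles have expected total length at most $(Y_m+J_0)\,\mathbb E\ell/\mathbb EJ$.

Since $Y_m\le Y_{m-1}+D_m$, the expected total delivery delay of the $G_m$ packets is at most
$$\mathbb E\Big[G\Big(2\ell+\frac{\mathbb E\ell}{\mathbb EJ}\,(\mathbb EY_{m-1}+D+J_0)\Big)\Big].$$
All packets that arrive in the first $T$ slots are closed in the first $\lceil T/L\rceil$ cycles, and their total delivery delay is at least $\sum_{t\le T}V_i(t)$. Summing over these cycles and using (6) proves the lemma. ∎

### A.2 A Proof of Proposition 1

Throughout this proof, $S$ and $S'$ range over sets of at least two receivers. Let $N_S$ be the number of open packets of type $S$ at the start of a slot. The vector $(N_S)_S$ is a Markov chain. It suffices to bound, uniformly in $\lambda<\mu$, the third moment of the time this chain needs to reach $0$ from the state with one fresh packet.

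Put
$$w_S=\sum_{S'\supseteq S}N_{S'}\,f(S',S),\qquad v_S=\Gamma^{|S|}w_S,\qquad\text{where }\Gamma=2^{n+1}/\mu .$$
The definition of $f$ gives $f(S,S)\ge1$, $\ f(S',S)\le\sum_kq^k=1/\mu$, and
$$\mathbb Ef(S'\setminus R,\,S)=f(S',S)-\mathbf 1[S'=S].$$
At most $n$ packets change type in a slot, and at most one arrives. So the increments of the $v_S$ are bounded by a constant. We distinguish two cases.

- If $N_S>0$, a packet of type $S$ is transmitted with probability $\mu f_S/(1-\eta)$. So the expected increment of $w_S$ is $\lambda f_S-\mu f_S/(1-\eta)\le-\eta\mu f_S$.
- If $N_S=0$, we use $N_{S'}\le w_{S'}$ to get
$$v_S\le\frac1{\mu\Gamma}\sum_{S'\supsetneq S}v_{S'}\le\frac12\max_{S'}v_{S'}.$$

Let $\Phi=\sum_Se^{\delta v_S}$, where $\delta>0$ is a small constant. By the inequality $e^x\le1+x+x^2$ for $|x|\le1$, each term with $N_S>0$ shrinks in expectation by a factor of at most $1-\beta$, for a constant $\beta>0$. Each term with $N_S=0$ is at most $\sqrt\Phi$, and it grows by at most a constant factor. So the value $\Phi'$ after one slot satisfies
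$$\mathbb E[\Phi'\mid(N_S)_S]\le(1-\beta)\Phi+C\sqrt\Phi .$$
Hence the left-hand side is at most $(1-\beta/2)\Phi$ outside a finite set $F$ of states, which does not depend on $\lambda$. Since $\Phi\ge1$, the chain started with value $\Phi$ avoids $F$ for $k$ slots with probability at most $(1-\beta/2)^k\Phi$.

In any nonzero state, the following event has probability bounded below by a positive constant: $\Pi$ contains the type of some open packet, all receivers get the transmission, and no packet arrives. This event decreases the number of open packets. So there are constants $k_0$ and $p_0>0$ such that, from every state of $F$, the chain reaches $0$ within $k_0$ slots with probability at least $p_0$.

An *attempt* consists of waiting until the chain is in $F$ and then running it for $k_0$ more slots. Each attempt starts with $\Phi\le C$, so its duration has conditional third moment at most $C$. The $(j+1)$-th attempt is needed with probability at most $(1-p_0)^j$. By Minkowski's inequality, the time needed to reach $0$ has norm $\|\cdot\|_3$ at most $C\sum_j(1-p_0)^{j/3}$, which is a constant.

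The two consequences follow because $G\le\ell$, and because a cycle starts with an open packet with probability $\lambda$. ∎

### A.3 A Proof of Proposition 2

Let $M_0=L-2h$. Imagine that the proposals for the block continue forever, and write $X_i(M)$ and $X_{ij}(M)$ for the counts after $M$ proposals. The block size $g$ is binomial with parameters $L$ and $\lambda$, and it is independent of these counts. We take $\alpha$ so large that every $M\ge M_0$ satisfies $M\ge L/2\ge n^2$ and $n\le h\le\gamma M/8$.

Put $b_i(M)=(g-X_i(M))^+$. The variable $g-X_i(M_0)$ has mean at most $2h$. Up to signs, it is a sum of at most $2L$ independent Bernoulli variables, so its fourth central moment is at most $3(L/2)^2+L/2\le2h^4$. Hence
$$\|b_i(M_0)\|_4\le4h. \tag{7}$$

*The bound on $\tau$.* Let $M\ge M_0$. The variable $X_{ij}(M)-g$ has mean at least $\gamma M-2h\ge3\gamma M/4$, and it depends on at most $3M$ independent variables. So it is smaller than $\gamma M/2$ with probability at most $e^{-\gamma^2M/24}$.

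If this happens for no pair, and $\sum_ib_i(M)\le\gamma M/4$, then $\Delta\ge\gamma M/4$. By Lemma 6 and Markov's inequality,
$$\mathbb P(\tau>M)\le Me^{-\gamma^2M/24}+2^{-\gamma M/8}+\frac8{\gamma L}\sum_i\mathbb Eb_i(M). \tag{8}$$
We insert (8) into
$$\mathbb E(\tau-M_0)^2=\sum_{x\ge0}(2x+1)\,\mathbb P(\tau>M_0+x).$$
The first two terms of (8) contribute at most the tail of a convergent series that depends only on $\gamma$. This is at most $1$ for large $\alpha$.

For the third term, note that $b_i$ decreases by one with probability $\mu_i\ge\mu$ in each slot until it reaches $0$. Let $\sigma_i$ be the number of slots after $M_0$ that this takes. It is a sum of $b_i(M_0)$ geometric variables, so $\mathbb E[\sigma_i^2\mid b_i(M_0)]\le2\,b_i(M_0)^2/\mu^2$. By (7),
$$\sum_{x\ge0}(2x+1)\,\mathbb Eb_i(M_0+x)\le\mathbb E[b_i(M_0)\,\sigma_i^2]\le\frac{128\,h^3}{\mu^2}.$$
Altogether,
$$\mathbb E(\tau-M_0)^2\le1+\frac{1024\,nh}{\gamma\mu^2}=1+\frac{1024}{\alpha\gamma\mu^2}\,h^2,$$
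which is at most $h^2$ for large $\alpha$.

*The bound on $d$.* Let $d'$ be the dimension of the annihilator of $K_i^H$ after $M_0$ proposals. Then $d\le d'$. Given $g$ and the erasures, a fixed nonzero vector lies in this annihilator with probability $2^{-X_i(M_0)}$. So the conditional mean of $2^{d'}$ is at most
$$1+2^{g-X_i(M_0)}\le2\cdot2^{b_i(M_0)}.$$
Since $(x^+)^2\le2\cdot2^x$, we get $\|(d'-b_i(M_0))^+\|_2\le2$. By (7), $\|d\|_2\le4h+2\le5h$. ∎

### A.4 A Proof of Theorem 2 (3)

Constants in this proof depend only on $\mu$. All point probabilities of a binomial distribution with parameters $k$ and $\mu$ are $O(1/\sqrt k)$. So we can fix an integer $\Lambda$ with the following property:

> (∗) For every $m\ge1$, the numbers of receptions of two different receivers during $\Lambda m$ given slots differ by at most $11\sqrt m$ with probability at most $1/4$.

Choose $c_0\le1/200$ such that $(\Lambda+1)\sqrt{c_0}\le0.05$, and put
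$$m=\Big\lfloor c_0\min\Big\{(1-\rho)^{-2},\ \sqrt{n/\ln|\mathbb F|}\Big\}\Big\rfloor .$$
If $m<800/\mu$, the claim follows from $\mathit{Del}_i\ge\mathit{ARQ}_i\ge1$. So let $m\ge800/\mu$, and suppose that $\mathit{Del}_i\le m/100$ for all $i$. We derive a contradiction.

*An identity for the backlog.* Let $W_i(s,t)$ be the number of useless receptions of $i$ in slots $s+1,\dots,t$. Let $\Psi_s$ be the $m\times m$ matrix whose rows are the coefficients of $x_{s+1},\dots,x_{s+m}$ on the packets that arrive after slot $s$, padded with zeros. For a set $Q$ of row indices of a matrix $\Psi$, let $\mathrm{nul}(\Psi,Q)$ be $|Q|$ minus the rank of these rows. Let $Q_{i,s}$ be the set of indices of the rows of $\Psi_s$ received by $i$.

We call $i$ *prompt at $s$* if, by the end of slot $s+m$, it has decoded all packets that arrived in the first $s$ slots. If there are $a$ such packets and $i$ is prompt, then $\dim K_i(s+m)$ equals $a$ plus the rank of the rows $Q_{i,s}$. This dimension also equals $a-B_i(s)+|Q_{i,s}|-W_i(s,s+m)$. So a prompt receiver satisfies
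$$B_i(s)=\mathrm{nul}(\Psi_s,Q_{i,s})-W_i(s,s+m). \tag{9}$$

*Most receivers are typical.* For a fixed $\Psi$, let $\bar n(\Psi)$ be the mean of $\mathrm{nul}(\Psi,Q)$ when $Q$ contains each index independently with probability $\mu$. Adding one index to $Q$ changes $\mathrm{nul}(\Psi,Q)$ by at most $1$. So $\mathrm{nul}(\Psi,Q)$ deviates from $\bar n(\Psi)$ by more than $2\sqrt m$ with probability at most $2e^{-8}<0.001$.

The sets $Q_{i,s}$, $i\in[n]$, are independent. Hence, for a fixed $\Psi$, at least $n/100$ of them deviate with probability at most $e^{-n/10000}$. There are $|\mathbb F|^{m^2}\le e^{n/40000}$ matrices. So the probability that this happens for some matrix is at most $e^{-n/20000}\le0.01$, where we use $n\ge40000\,m^2\ln2$.

We call $i$ *typical at $s$* if $|\mathrm{nul}(\Psi_s,Q_{i,s})-\bar n(\Psi_s)|\le2\sqrt m$. We have shown that, for every $s$, a uniformly random receiver fails to be typical with probability at most $0.02$.

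*Receivers are usually prompt.* From now on, $s$ is uniformly random in $\{0,\dots,T-1\}$, and $T\to\infty$. If $i$ is not prompt at $s$, then $V_i(s+m)$ is at least the number of arrivals in slots $s+1,\dots,s+m$. By Chebyshev's inequality, this number is below $\lambda m/2$ with probability at most $4/(\lambda m)\le0.01$. By Markov's inequality and our assumption on $\mathit{Del}_i$, we have $V_i(s+m)\ge\lambda m/2$ with probability at most $0.02+o(1)$. So $i$ fails to be prompt at $s$ with probability at most $0.03+o(1)$. The same holds at $s'=s+\Lambda m$.

*Little is wasted.* The time averages of $\mathbb EB_i(t)$ are bounded, and $B_i$ changes by at most $1$ per slot. Hence $\mathbb EB_i(T)=O(\sqrt T)$. By (1),
$$\mathbb EW_i(0,T)=(\mu-\lambda)T+\mathbb EB_i(T)\le(1-\rho)T+o(T).$$
Therefore $W_i(s,s'+m)>\sqrt m$ has probability at most $(\Lambda+1)(1-\rho)\sqrt m+o(1)\le0.05+o(1)$.

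*The contradiction.* Choose two receivers $i$ and $j$ independently and uniformly. With probability at least $0.7-o(1)$, both are prompt and typical at $s$ and at $s'$, and both have at most $\sqrt m$ useless receptions in slots $s+1,\dots,s'+m$.

On this event, (9) gives $|B_i(s)-B_j(s)|\le5\sqrt m$ and $|B_i(s')-B_j(s')|\le5\sqrt m$. By (1), the numbers of receptions of $i$ and $j$ in slots $s+1,\dots,s'$ then differ by at most $11\sqrt m$. By (∗), this has probability at most $1/4+1/n<1/2$, a contradiction. ∎
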